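# PRUDENCE AND INDUCTIVE INFERENCE: AN ELEMENTARY APPROACH

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Callaghan (2019) shows that a prudent predictor who satisfies the basic axioms of case-based inference and a weak diversity condition ranks eventualities by adding up essentially unique similarity weights. His proof counts chambers of hyperplane arrangements in several separate cases. We give a short, self-contained proof of the same theorem, for arbitrary sets of eventualities and case types. Pairing each total order with its inverse gives a sharp bound on the number of orders that a new case can generate. This one bound yields both directions of the theorem.

> *The way up and the way down are one and the same.*
> Heraclitus, fragment 60

## 1. Introduction

A predictor may rank eventualities transitively at every database, and even additively on every triple, without there being any weights that explain all her rankings.

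**Example 1.** Let the eventualities be $0,1,2,4$, and let a database contain $J(s)$ cases of type $s$ and $J(t)$ of type $t$. For $i<j$, compare $j$ with $i$ by the sign of $J(s)-(i+j)J(t)$. The weights $\mathbf v(i,s)=i$ and $\mathbf v(i,t)=-i^2$ explain these rankings. The six thresholds $i+j$ are $1,\dots,6$, so seven strict rankings occur. Now raise the threshold of the pair $\{2,4\}$ from $6$ to $7$. The same seven rankings occur and each triple still has additive weights. But the triples $\{0,1,2\}$ and $\{0,1,4\}$ force the threshold $6$, so no weights serve for all four eventualities.

Gilboa and Schmeidler (2003, henceforth [GS]) exclude both of these predictors, by asking that all 24 strict rankings of any four eventualities occur. O'Callaghan (2019, henceforth [O]) admits the first and excludes the second. His axiom of *prudence* asks, roughly, that a new kind of case can be accommodated transitively without reducing the number of strict rankings.

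Our contribution is a new proof of his theorem. The only earlier proof we know is that of [O]. We use no result from it, and we prove again the steps that originate in [GS]. Beyond linear algebra and elementary analysis, we need only the separation of convex sets in $\mathbb R^3$ and the density of the orbits of an irrational rotation.

Section 2 sets out the model and Section 3 the axioms and theorem. Section 4 compares the argument with earlier work. Appendices A and B contain the complete proof.

**Synopsis of the proof.** Fix $n=3$ or $4$ eventualities, and suppose that $m$ total orders arise when past cases may be subtracted as well as added. If a new case helps to produce both an order and its inverse, we can cancel it by subtraction, so that order is among the $m$. Hence no extension of the model has more than $(n!+m)/2$ total orders.

When weights exist, a transitive extension attains this bound, and prudence follows. Conversely, prudence supplies a transitive extension that attains it. This extension has all six orders on each triple, which forces a linear relation on each triple. For $n=4$ it also has more than twelve orders, which forces it to be three-dimensional. These two facts produce the weights.

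## 2. Model

The model is that of [O]. There are nonempty sets $X$ of *eventualities* and $\mathbb C$ of *cases*. The set $\mathbb D$ of *databases* consists of the finite subsets of $\mathbb C$. Each $D\in\mathbb D$ carries a binary relation $\preceq_D$ on $X$, with asymmetric part $\prec_D$. We write $\preceq_{\mathbb D}$ for the whole family.

**Case types.** Write $c\sim^\star d$ if $\preceq_{D\cup\{c\}}$ and $\preceq_{D\cup\{d\}}$ coincide for all $D\in\mathbb D$ containing neither case. The equivalence classes are the *case types*, and $\mathbb T$ is the set of them. We adjoin a further type $[\mathfrak f]$, made of copies of a *free case* $\mathfrak f$. Let $\mathbb C^{\mathfrak f}=\mathbb C\cup[\mathfrak f]$, and let $\mathbb D^{\mathfrak f}$ be the set of its finite subsets.

**Assumption (richness).** Every type, including $[\mathfrak f]$, is infinite.

**Definition 1.** For nonempty $Y\subseteq X$, a *$Y$-extension* is a family $R=\langle R_D:D\in\mathbb D^{\mathfrak f}\rangle$ of binary relations on $Y$ such that:

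1. for $D\in\mathbb D$, $R_D$ is the restriction of $\preceq_D$ to $Y$;
2. $R_{D\cup\{c\}}=R_{D\cup\{d\}}$ whenever $c,d\in\mathbb C^{\mathfrak f}\setminus D$ have the same type.

These are the *proper* extensions of [O]. Let $P_D$ be the asymmetric part of $R_D$, and write $R_{\mathfrak f}$ for $R_{\{\mathfrak f\}}$. Write $c\sim^R d$ if $R_{D\cup\{c\}}=R_{D\cup\{d\}}$ for all $D\in\mathbb D$ containing neither case. Two databases are $\sim^R$-equivalent if they contain equally many cases from each class of $\sim^R$. The extension is *regular* if $c\sim^R\mathfrak f$ for some $c\in\mathbb C$, and *novel* otherwise.

A *total order* is a complete, transitive and antisymmetric relation. The set of total orders among the relations $R_D$ is denoted $\operatorname{total}(R)$.

## 3. Axioms and main theorem

**The basic axioms** apply to an extension $R$. They also apply to $\preceq_{\mathbb D}$ itself, with databases in $\mathbb D$ and with $\sim^\star$ in place of $\sim^R$.

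- **A0 (transitivity).** Each $R_D$ is transitive.
- **A1 (completeness).** Each $R_D$ is complete.
- **A2 (combination).** For disjoint $C,D$, if $x\,R_C\,y$ and $x\,R_D\,y$, then $x\,R_{C\cup D}\,y$. If in addition $x\,P_C\,y$, then $x\,P_{C\cup D}\,y$.
- **A3 (Archimedean).** For disjoint $C,D$ with $x\,P_D\,y$, there is $k\ge1$ such that $x\,P_{C\cup D_1\cup\dots\cup D_k}\,y$ whenever $C,D_1,\dots,D_k$ are pairwise disjoint and each $D_j\sim^R D$.

**The diversity axiom** concerns $\preceq_{\mathbb D}$ alone.

- **A4 (conditional-2-diversity).** For distinct $x,y,z\in X$, there are $C,D\in\mathbb D$ that rank $x$ and $y$ strictly and in the same way, with $z\prec_C x$ and $x\prec_D z$. If $\#X=2$, both strict rankings of $X$ occur.

**The prudence axiom** needs two further notions. An extension $R$ is *testworthy* if it satisfies A1–A3 and $R_{\mathfrak f}=R_D^{-1}$ for some $D\in\mathbb D$ at which $R_D$ is a total order. An extension $R'$ is a *nondogmatic perturbation* of $R$ if $R'_{\mathfrak f}=R_{\mathfrak f}$ and $\#\operatorname{total}(R')\ge\#\operatorname{total}(R)$. (This is the definition in Section 3 of [O]. Its restatement in Appendix A there has the inequality misprinted.)

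- **4-prudence.** If $Y\subseteq X$ has three or four elements, each novel testworthy $Y$-extension admits a nondogmatic perturbation satisfying A0–A3.

**The main theorem** concerns matrices $\mathbf v:X\times\mathbb C\to\mathbb R$. Such a matrix *represents* $\preceq_{\mathbb D}$ if, for all $x,y\in X$ and $D\in\mathbb D$,
$$x\preceq_D y\iff\sum_{c\in D}\mathbf v(x,c)\le\sum_{c\in D}\mathbf v(y,c).$$
It *respects case equivalence* if two cases have equal columns exactly when they have the same type.

**Theorem 1 (O'Callaghan; Part I, Existence).** *Under richness, the following are equivalent.*

*(i) $\preceq_{\mathbb D}$ satisfies A0–A4 and 4-prudence.*

*(ii) There is a matrix $\mathbf v$ such that:*

- *(a) $\mathbf v$ represents $\preceq_{\mathbb D}$ and respects case equivalence;*
- *(b) $\mathbf v(x,\cdot)\not\le\mathbf v(y,\cdot)$ for distinct $x,y$, and $\mathbf v(x,\cdot)\ne\lambda\mathbf v(y,\cdot)+(1-\lambda)\mathbf v(z,\cdot)$ for distinct $x,y,z$ and every $\lambda\in\mathbb R$.*

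**Theorem 1 (Part II, Uniqueness).** *If $\mathbf v$ is as in (ii) and $\mathbf w$ is any matrix that represents $\preceq_{\mathbb D}$, then $\mathbf w=\lambda\mathbf v+\beta$ for some $\lambda>0$ and some matrix $\beta$ with identical rows.*

In Part II, $\mathbf w$ need not respect case equivalence.

## 4. Discussion

**Comparison with the original proof.** The argument of [O] counts chambers by Zaslavsky's (1975) theorem and then determines which chambers are transitive. It treats four combinations of cardinality and rank, the last by perturbing a central arrangement. Further arguments cover infinitely many types and the possibility that no testworthy extension is novel. A transfinite induction covers general $X$.

Here Lemma 4 counts total orders directly and replaces the four cases. Its proof is indifferent to the number of types. Novelty needs no separate treatment, since a regular testworthy extension is its own transitive perturbation. The matrix is defined in one step from two fixed eventualities.

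**Sources of the ideas.** The plan of representing pairs, relating them on triples and then checking quadruples is due to [GS]. Our Lemmas 2 and 5 correspond to their Lemmas 1 and 2, and the final comparison of coefficients in Step 5 corresponds to their Lemma 3. We prove Lemma 2 by a cut, in the manner of Hölder (1901).

From [O] we take the description of an extension by one extra column, the reading of A4 as linear independence, and the idea of placing the new column nearly opposite an existing database. The behaviour of opposite chambers under an affine slice is familiar in the theory of arrangements, and Kamiya, Takemura and Terao (2011) study the rankings that such slices produce. What we add is the sharp bound of Lemma 4 and its use in both directions of the theorem. Perea (2025) replaces the diversity axiom in a different way, for expected utility, by axioms on preference intensity among three and four choices.

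**How many rankings can a new case produce?** Under (ii), the bound of Lemma 4 is $6$ for a triple and $24$ for four affinely independent rows. For four coplanar rows whose differences span $d$ distinct lines, it is $12+d$. Both predictors of Example 1 have testworthy extensions with $18$ total orders. Only the first can reach $18$ transitively.

## References

Gilboa, I. and Schmeidler, D. (2003). Inductive inference: an axiomatic approach. *Econometrica*, 71(1):1–26.

Hölder, O. (1901). Die Axiome der Quantität und die Lehre vom Mass. *Berichte der Königlich Sächsischen Gesellschaft der Wissenschaften zu Leipzig, Mathematisch-Physische Classe*, 53:1–64.

Kamiya, H., Takemura, A. and Terao, H. (2011). Ranking patterns of unfolding models of codimension one. *Advances in Applied Mathematics*, 47. arXiv:1003.0040.

O'Callaghan, P. H. (2019). Second-order inductive inference: an axiomatic approach. arXiv:1904.02934.

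Perea, A. (2025). Expected utility as an expression of linear preference intensity. *Theory and Decision*.

Zaslavsky, T. (1975). Facing up to arrangements: face-count formulas for partitions of space by hyperplanes. *Memoirs of the American Mathematical Society*, 154.

## Appendix A. Translation to vectors

**Count vectors.** A *count vector* is a finitely supported function $J:\mathbb T\to\mathbb Z_+$. For extensions we allow an extra coordinate at $[\mathfrak f]$. Exchanging cases one at a time shows that the ranking at a database depends only on its count vector. By richness, finitely many count vectors can always be realised by disjoint databases that avoid any given finite set.

For $a\in\mathbb R^{\mathbb T}$ and finitely supported $J$, put $a(J)=\sum_t a(t)J(t)$. Define $a(c)$ and $a(D)$ through types and count vectors. Call $a$ *two-signed* if it has a positive and a negative entry. Rational approximation and clearing denominators give the following fact.

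> $(*)$ If finitely many strict homogeneous linear inequalities have a nonnegative, finitely supported real solution, then some count vector solves them.

**Lemma 1 (two-signed vectors).** *Let $a\in\mathbb R^{\mathbb T}$ be two-signed.*

*(a) If $b\in\mathbb R^{\mathbb T}$ is not a multiple of $a$, there are count vectors $I,J$ with $a(I)>0>a(J)$ and $b(I)b(J)>0$.*

*(b) Let $t\in\mathbb T$ and $r,\lambda\in\mathbb R$. Suppose that, for every count vector $J$, the number $r+\lambda a(J)$ is nonnegative if $a(t)+a(J)\ge0$ and nonpositive if $a(t)+a(J)\le0$. Then $r=\lambda a(t)$.*

*Proof.* (a) Some finitely supported real $Z$ has $a(Z)=0\ne b(Z)$. Write $Z=H-H'$ with $H,H'\ge0$ finitely supported. As $a$ is two-signed, we may add a common nonnegative vector to make $a(H)=a(H')=0$. One of the two, say $H$, has $b(H)\ne0$. Increase $H$ slightly at a type where $a$ is positive to get $I$, and at a type where $a$ is negative to get $J$. Then apply $(*)$.

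(b) For every $\delta>0$, some count vector has $0\le a(t)+a(J)<\delta$. If $a(t)=0$, take $J=0$. Otherwise choose $s$ with $a(s)a(t)<0$. The numbers $ma(t)+ka(s)$, for integers $m\ge1$ and $k\ge0$, include $0$ if $a(t)/a(s)$ is rational, and are dense in $\mathbb R$ if it is not.

For such a $J$, the hypothesis gives $r-\lambda a(t)\ge-|\lambda|\delta$. Hence $r\ge\lambda a(t)$. Replacing $(a,r)$ by $(-a,-r)$ gives the reverse inequality. ∎

**Lemma 2 (pairs).** *Let $R$ be $\preceq_{\mathbb D}$ or an extension, and let it satisfy A1–A3. Suppose both strict rankings of $x,y$ occur. Then there is a two-signed vector $a$ on the types such that $x\,R_D\,y$ exactly when $a(D)\ge0$, and $y\,R_D\,x$ exactly when $a(D)\le0$.*

*Proof.* Let $s(J)$ be $1$ if $x\,P_J\,y$, be $-1$ if $y\,P_J\,x$, and be $0$ otherwise. Axioms A1–A3 give
$$s(I)s(J)\ge0\ \Longrightarrow\ s(I+J)=\operatorname{sgn}\big(s(I)+s(J)\big),\tag{1}$$
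$$s(I)\ne0\ \Longrightarrow\ s(kI+J)=s(I)\ \text{ for some integer }k\ge1.\tag{2}$$
By (1), $s(kJ)=s(J)$ for $k\ge1$. So $s$ extends by homogeneity to nonnegative rational vectors of finite support, and (1) and (2) persist.

Fix $J_+,J_-$ with $s(J_\pm)=\pm1$. When $s(I)=1$, put
$$\varphi(I)=\sup\{q\in\mathbb Q_+:s(I+qJ_-)=1\}.$$
By (1) and (2), $0<\varphi(I)<\infty$, and $s(I+qJ_-)$ is $1$ for $q<\varphi(I)$ and $-1$ for $q>\varphi(I)$. By (1) again, $\varphi$ is additive.

For arbitrary $I$, choose $k\ge1$ with $s(I+kJ_+)=1$ and set $a(I)=\varphi(I+kJ_+)-k\varphi(J_+)$. This is independent of $k$ and additive in $I$, so it is given by a vector on the types.

It remains to compare signs. If $s(I)=1$, then $a(I)=\varphi(I)>0$. If $s(I)\le0$, then $s(I+kJ_++qJ_-)=-1$ for all $q>k\varphi(J_+)$, so $a(I)\le0$. If $s(I)=0$, we also have $a(kI+J_+)>0$ for all $k$, so $a(I)=0$. If $s(I)=-1$, then (2) gives $a(kI+J_+)\le0$ for some $k$, so $a(I)<0$. ∎

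**Pairwise representations.** Call a family $u=(u^{xy})_{x,y\in X}$ in $\mathbb R^{\mathbb T}$, with $u^{yx}=-u^{xy}$, a *diverse pairwise representation* if:

- $x\preceq_D y$ exactly when $u^{xy}(D)\ge0$;
- $u^{xy}$ is two-signed for $x\ne y$;
- $u^{xy}$ and $u^{xz}$ are linearly independent for distinct $x,y,z$.

Multiplying $u^{xy}$ and $u^{yx}$ by a positive number preserves these properties.

**Observation 1.** *$\preceq_{\mathbb D}$ satisfies A1–A4 exactly when it has a diverse pairwise representation.*

*Proof.* Under A4, both strict rankings of every pair occur, so Lemma 2 gives the vectors $u^{xy}$. At the two databases of A4, $u^{xy}$ keeps its strict sign while $u^{xz}$ changes sign, so these vectors are independent. Conversely, A1–A3 follow from additivity, and A4 from Lemma 1(a) with $a=u^{xz}$ and $b=u^{xy}$. ∎

**Extensions as columns.** Fix such a $u$ and a finite nonempty $Y\subseteq X$. An *array* is a real family $\xi=(\xi^{xy})_{x,y\in Y}$ with $\xi^{yx}=-\xi^{xy}$. A case $c$ has the *column* $u(c)=(u^{xy}(c))_{x,y\in Y}$, and $u(D)$ is the sum of the columns in $D$.

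Given an array $\eta$, assign the column $\eta$ to each copy of $\mathfrak f$. This defines a $Y$-extension $R^\eta$: at the union of $D\in\mathbb D$ with $m$ copies of $\mathfrak f$,
$$x\,R^\eta\,y\iff u^{xy}(D)+m\eta^{xy}\ge0.$$

**Lemma 3 (extensions).** *The $Y$-extensions that satisfy A1–A3 are exactly the $R^\eta$. If $\preceq_{\mathbb D}$ satisfies A0, so does every regular $R^\eta$.*

*Proof.* Let $R$ satisfy A1–A3, and apply Lemma 2 to distinct $x,y\in Y$. By Lemma 1(a), the restriction of the resulting vector to $\mathbb T$ is a multiple of $u^{xy}$, necessarily a positive one. Rescale so that it equals $u^{xy}$, and let $\eta^{xy}$ be the entry at $[\mathfrak f]$. Then $R=R^\eta$.

Conversely, $R^\eta$ clearly satisfies A1 and A2. If $c\in\mathbb C$ and $c\sim^{R^\eta}d$, then Lemma 1(b), with $\lambda=1$, shows that $c$ and $d$ have equal columns. So each $D_j$ in A3 has the same column sum as $D$, and A3 holds. Likewise, if $R^\eta$ is regular, then $\eta=u(c)$ for some $c\in\mathbb C$. Each of its rankings is then the restriction of some $\preceq_D$. ∎

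## Appendix B. The proof of Theorem 1

The theorem is trivial if $\#X=1$, so let $\#X\ge2$. Under (i), Observation 1 supplies a diverse pairwise representation $u$. Under (ii), $u^{xy}=\mathbf v(y,\cdot)-\mathbf v(x,\cdot)$ is one.

**Step 1 (counting total orders).** Let $Y\subseteq X$ have $n=3$ or $4$ elements. An array $\xi$ *displays* a total order $\sigma$ of $Y$ if $\xi^{xy}>0$ whenever $x\,\sigma\,y$ and $x\ne y$. The arrays that display $\sigma$ form an open convex cone, and their negatives display $\sigma^{-1}$. Let $O(S)$ be the set of total orders displayed by members of $S$.

Let $K$ be the convex cone of nonnegative finite combinations of the columns $u(c)$, $c\in\mathbb C$. Let $L=K-K$ be its span. By $(*)$,
$$\operatorname{total}(R^\eta)=O(K+\mathbb R_+\eta).$$
Since $u^{xy}$ and $u^{xz}$ are independent, the projection of $L$ on the coordinates of any triple has dimension at least two. In particular $\dim L\ge2$. Put
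$$N=\tfrac12\big(n!+\#O(L)\big).$$
Call a linear space $W$ of arrays *ample* if $L\subseteq W$, $\dim W\le3$, and $O(W)$ contains all $n!$ total orders.

**Lemma 4 (the bound).**

*(a) Every $\eta$ satisfies $\#\operatorname{total}(R^\eta)\le N$. Equality implies $O(L)\subseteq\operatorname{total}(R^\eta)$.*

*(b) Let $W$ be ample and let $u(D)$ display $\sigma_0$, where $D\in\mathbb D$. Then some $\eta\in W$ displays $\sigma_0^{-1}$ and satisfies $\#\operatorname{total}(R^\eta)=N$.*

*Proof.* The set $O(L)$ is closed under inversion. So $N$ counts both members of each pair $\{\sigma,\sigma^{-1}\}$ inside $O(L)$, and one member of every other pair.

(a) Suppose $\xi=k+r\eta$ displays $\sigma$ and $\xi'=k'+r'\eta$ displays $\sigma^{-1}$, where $k,k'\in K$ and $r,r'\ge0$. If $r=0$, then $\xi\in L$. If $r>0$, then $r'\xi-r\xi'=r'k-rk'$ lies in $L$ and displays $\sigma$. In either case $\sigma\in O(L)$. Thus each pair outside $O(L)$ contributes at most one order, which proves both claims.

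(b) As $\dim L\ge2$, we can write $W=L+\mathbb R\theta$. The set $O(L+\theta)$ contains $O(L)$, because $m\ell+\theta$ displays the same order as $\ell$ for large $m$. Any other order $\sigma$ is displayed by some $\ell+r\theta$ with $\ell\in L$ and $r\ne0$. Dividing by $r$ puts $\sigma$ or $\sigma^{-1}$ in $O(L+\theta)$. Hence $\#O(L+\theta)\ge N$.

For each $\sigma\in O(L+\theta)$, choose $\ell_\sigma\in L$ such that $\ell_\sigma+\theta$ displays $\sigma$. Since $L=K-K$, a single $k\in K$ has $k+\ell_\sigma\in K$ for all these finitely many $\sigma$. Set
$$\eta=\theta-k-m\,u(D)\in W,$$
with $m$ so large that $\eta$ displays $\sigma_0^{-1}$. Then
$$\ell_\sigma+\theta=\big(k+\ell_\sigma+m\,u(D)\big)+\eta\in K+\eta.$$
So $R^\eta$ has at least $N$ total orders, and by (a) exactly $N$. ∎

**Step 2 (the axioms are necessary).** Assume (ii). Then A0 is clear, and A1–A4 hold by Observation 1.

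Let $Y$ have three or four elements. Let $W$ consist of the arrays $\xi^{xy}=p_y-p_x$ with $p\in\mathbb R^Y$. This space is ample. A testworthy $Y$-extension $R$ has at most $N$ total orders, by Lemmas 3 and 4(a). Lemma 4(b) gives $\eta\in W$ such that $R^\eta_{\mathfrak f}=R_{\mathfrak f}$ and $R^\eta$ has $N$ total orders.

By Lemma 3, $R^\eta$ satisfies A1–A3. It satisfies A0 because each of its rankings comes from an element of $W$, and so from numbers $p_x$. This proves 4-prudence.

**Step 3 (triples).** The six total orders of $\{x,y,z\}$ correspond to the six mixed sign patterns of $(\xi^{xy},\xi^{yz},\xi^{zx})$. The patterns $(+,+,+)$ and $(-,-,-)$ are cycles.

**Lemma 5.** *Suppose a convex cone $Q\subseteq\mathbb R^3$ meets the six open orthants of mixed sign and misses the other two. Then $Q$ is orthogonal to a strictly positive vector.*

*Proof.* Separating $Q$ from each of the two missed orthants gives nonzero vectors $a,b\ge0$ with $a\cdot q\le0\le b\cdot q$ for all $q\in Q$.

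A nonzero vector $c\ge0$ with a zero coordinate takes both signs on $Q$. To see this, use the two mixed orthants whose other two coordinates share a sign. Hence $a$ is strictly positive.

Put $r=\min_i b_i/a_i$. Then $b-ra\ge0$ has a zero coordinate and is nonnegative on $Q$, so $b=ra$. As $b\ne0$, we have $r>0$, and therefore $a\cdot q=0$ on $Q$. ∎

**Step 4 (what prudence provides).**

**Lemma 6.** *Assume (i), and suppose $Y$ has an ample space. Then there is an array $\eta$ such that $\#O(L+\mathbb R\eta)>n!/2$ and, for all distinct $x,y,z\in Y$, there are $\alpha,\beta,\gamma>0$ with*
$$\alpha\xi^{xy}+\beta\xi^{yz}+\gamma\xi^{zx}=0\qquad\text{for all }\xi\in L+\mathbb R\eta.\tag{3}$$

*Proof.* Take distinct $x,y,z\in Y$. Apply A4 with $x$ and $y$ interchanged. At one of its two databases, either $x\prec y\prec z$ or $z\prec y\prec x$. No $u^{ij}$ with $i\ne j$ is zero, so a small nonnegative perturbation and $(*)$ remove all ties in $Y$ while preserving these two comparisons. By A0, we get $D\in\mathbb D$ such that $u(D)$ displays a total order with $y$ between $x$ and $z$.

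Since $O(L)$ is closed under inversion, its members therefore induce all six orders on every triple. In particular $N>n!/2$.

Lemma 4(b) now gives a testworthy extension with $N$ total orders. If it is novel, prudence gives an extension that satisfies A0–A3 and has at least $N$ total orders. If it is regular, it has these properties itself, by Lemma 3. In either case, write the resulting transitive extension as $R^\eta$. By Lemma 4(a), $O(K+\mathbb R_+\eta)$ has $N$ members and contains $O(L)$.

Let $Q$ be the image of $K+\mathbb R_+\eta$ under $\xi\mapsto(\xi^{xy},\xi^{yz},\xi^{zx})$. It meets all six mixed orthants. It misses the other two, since otherwise $(*)$ would give a database at which $R^\eta$ has a strict cycle. Lemma 5 yields (3) on $K+\mathbb R_+\eta$, and hence on its span. ∎

**Step 5 (the axioms are sufficient).** Assume (i). For a triple, the space of all arrays is ample. So Lemma 6 gives, for any distinct $x,y,z\in X$,
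$$\alpha u^{xy}+\beta u^{yz}+\gamma u^{zx}=0\qquad\text{for some }\alpha,\beta,\gamma>0.\tag{4}$$

Fix distinct $o,e\in X$, and put $v_o=0$ and $v_e=u^{oe}$. For each other $x$, apply (4) to $o,e,x$. After rescaling $u^{ox}$ and $u^{ex}$ by positive numbers, there is a vector $v_x$ with
$$u^{ox}=v_x,\qquad u^{ex}=v_x-v_e.$$
For distinct $x,y\notin\{o,e\}$, apply (4) to $o,x,y$. After rescaling $u^{xy}$,
$$u^{xy}=v_y-\lambda v_x\qquad\text{for some }\lambda>0.$$
We show that $\lambda=1$.

Let $Y=\{o,e,x,y\}$. Let $W$ be the space of arrays that satisfy
$$\xi^{ex}=\xi^{ox}-\xi^{oe},\qquad\xi^{ey}=\xi^{oy}-\xi^{oe},\qquad\xi^{xy}=\xi^{oy}-\lambda\xi^{ox}.\tag{5}$$
It contains $L$ and has the three free coordinates $p_i=\xi^{oi}$, for $i=e,x,y$.

The space $W$ is ample. Given a total order of $Y$, label its elements by increasing consecutive integers $r_i$ with $r_o=0$. Put $p_i=\operatorname{sgn}(r_i)\mu^{|r_i|}$, where $\mu>\max\{\lambda,1/\lambda\}$. Then $p_y-\lambda p_x$ has the sign of $p_y-p_x$, so the array displays the given order.

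Take $\eta$ from Lemma 6. On any triple, $L$ satisfies at most one nontrivial linear relation up to scale. Each equation in (5) is therefore proportional to the corresponding relation (3), and so $L+\mathbb R\eta\subseteq W$.

A space of dimension at most two displays at most twelve orders, because six lines through the origin cut a plane into at most twelve sectors. But $L+\mathbb R\eta$ displays more than twelve. Hence $L+\mathbb R\eta=W$, and (3) for the remaining triple $e,x,y$ reads
$$\alpha(p_x-p_e)+\beta(p_y-\lambda p_x)+\gamma(p_e-p_y)=0\qquad\text{for all }p_e,p_x,p_y\in\mathbb R.$$
Comparing coefficients gives $\alpha=\gamma=\beta$ and $\alpha=\beta\lambda$. Thus $\lambda=1$.

We now have $u^{xy}=v_y-v_x$ for all $x,y\in X$, so $\mathbf v(x,c)=v_x(c)$ represents $\preceq_{\mathbb D}$. Cases of the same type have equal columns by construction. Cases with equal columns have the same type because $\mathbf v$ is a representation. Finally, (ii)(b) restates that the $u^{xy}$ are two-signed and that $u^{xy},u^{xz}$ are independent. This proves Part I.

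**Step 6 (uniqueness).** Fix distinct $x,y$. Put $a=\mathbf v(y,\cdot)-\mathbf v(x,\cdot)$ and $b=\mathbf w(y,\cdot)-\mathbf w(x,\cdot)$. For every $D\in\mathbb D$, the sum $b(D)=\sum_{c\in D}b(c)$ has the sign of $a(D)$.

We do not yet know that $b$ is constant on types, but it is bounded on each type $t$. If $a(t)=0$, then $b$ vanishes on $t$. If $a(t)>0$, choose a database $E$ disjoint from $t$ with $a(t)+a(E)<0$. Then $0<b(c)<-b(E)$ for all $c\in t$. The case $a(t)<0$ is symmetric.

In each type $t$, choose a sequence of distinct cases along which $b$ converges, and call the limit $\bar b(t)$. Given $D\in\mathbb D$, realise a count vector $J$ by cases ever further along these sequences. In the limit, $b(D)+\bar b(J)$ is nonnegative if $a(D)+a(J)\ge0$, and nonpositive if $a(D)+a(J)\le0$.

With $D=\emptyset$, Lemma 1(a) gives $\bar b=\lambda_{xy}a$ for some real $\lambda_{xy}$. With $D=\{c\}$, Lemma 1(b) gives $b(c)=\lambda_{xy}a(c)$ for every case $c$. Since $a$ and $b$ have the same signs, $\lambda_{xy}=\lambda_{yx}>0$.

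For distinct $x,y,z$, adding the row differences of $\mathbf w$ gives
$$\lambda_{xy}u^{xy}+\lambda_{yz}u^{yz}=\lambda_{xz}(u^{xy}+u^{yz}).$$
By independence, the three scalars are equal. Any two pairs are linked by overlapping pairs, so all the $\lambda_{xy}$ equal a single $\lambda>0$. Hence $\mathbf w-\lambda\mathbf v$ has identical rows, which proves Part II. ∎
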